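\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\Arr[1]{\textsc{$(#1)$-Arrowing}}

\title{Ramsey Arrowing for Forests versus Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed graphs $F$ and $H$, the \emph{arrowing problem} asks whether every red/blue colouring of the edges of a given graph contains a red $F$ or a blue $H$. The classification of its complexity is an open problem which goes back to Burr. We treat the case in which $F$ is a forest and $H$ contains a cycle, where hardness was known only for special families of pairs. We show that the problem is coNP-complete for every such $H$ as soon as $F$ has a component with at least three edges. The number three is best possible unless $\mathrm{P}=\mathrm{NP}$.

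We also obtain an explicit dichotomy theorem which covers every forest $F$ against every graph $H$ that is $2$-edge-connected or has a cycle of length at least four. The hardness proof rests on a structural lemma: every graph $H$ with a cycle has a matching along which copies of $H$ can be glued in a tree-like way so that no copy of $H$ survives the deletion of the matching edges.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple throughout, and $P_t$ is the path on $t$ vertices. A \emph{copy} of a graph is a subgraph isomorphic to it, not necessarily induced. By a \emph{colouring} of a graph $G$ we mean an assignment of red or blue to each of its edges. Given graphs $F$ and $H$, which we always take to have no isolated vertices, a colouring is \emph{good} if it has no red copy of $F$ and no blue copy of $H$. If $G$ has no good colouring, then we say that $G$ \emph{arrows} $(F,H)$ and write $G\to(F,H)$.

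This relation is the basic notion of graph Ramsey theory. Each fixed pair $F,H$ gives a decision problem, called \Arr{F,H}:
\begin{itemize}
\item[] \textbf{Instance:} A graph $G$.
\item[] \textbf{Question:} Is it true that $G\to(F,H)$?
\end{itemize}
A good colouring certifies a negative answer, so the problem lies in coNP. Burr~\cite{Burr} proved that it is coNP-complete if each of $F$ and $H$ is $3$-connected or a triangle. He also proved that it is solvable in polynomial time if both graphs are stars, or if $F$ is a matching and $H$ is arbitrary. Rutenburg~\cite{Rutenburg} showed hardness for $(P_4,P_4)$, and Hassan, Hemaspaandra and Radziszowski~\cite{HHR} classified all pairs of paths. The latter authors single out the classification of all pairs as a major goal, and a recent paper of Hassan~\cite{Hassan26} describes it as wide open. When $F$ and $H$ are part of the input, the problem is $\Pi_2^p$-complete by a theorem of Schaefer~\cite{Schaefer}, whose construction uses a tree and a clique.

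We are concerned with the pairs in which $F$ is a forest and $H$ is not. {\L}uczak~\cite{Luczak} proved that infinitely many minimal graphs arrow such a pair unless $F$ is a matching, so the problem cannot be solved by checking a finite list of subgraphs. The main complexity result in this range deals with the path on three vertices.

\begin{thm}[Hassan~\cite{Hassan24}]
\label{hassanThm}
For a $2$-connected graph $H$, the problem \Arr{P_3,H} is in P if $H=K_3$ and is coNP-complete otherwise.
\end{thm}

Hassan carried the hardness over to some further pairs, such as larger stars against the same graphs $H$. He conjectured that hardness for $(P_3,H)$ implies hardness for $(F,H)$ for every non-trivial $F$. In~\cite{Hassan26} he found gadgets for small pairs by computer and extended them to other pairs. Our first theorem applies to all trees with at least three edges, and it places no connectivity assumption on either graph.

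\begin{thm}
\label{mainThm}
Let $F$ be a forest and let $H$ be a graph containing a cycle. Suppose that
\begin{enumerate}[(a)]
\item some component of $F$ has at least three edges, or
\item some component of $F$ has two edges, and $H$ has a $2$-edge-connected subgraph on at least four vertices.
\end{enumerate}
Then \Arr{F,H} is coNP-complete, even on graphs whose maximum degree is bounded by a constant depending only on $F$ and $H$.
\end{thm}

In particular, Hassan's conjecture holds whenever $F$ is a tree with at least two edges and $H$ contains a cycle. Part~(b) contains the hardness side of Theorem~\ref{hassanThm}, which our proof does not use. By adding an algorithm for the remaining forests against a triangle, we obtain a dichotomy. Its hypothesis holds for every $2$-edge-connected graph $H$, and for every graph $H$ with a cycle of length at least four.

\begin{thm}
\label{dichotomyThm}
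Let $F$ be a forest, and let $H$ be a triangle or a graph with a $2$-edge-connected subgraph on at least four vertices. Then \Arr{F,H} is in P if
\begin{itemize}
\item $F$ is a matching, or
\item $H=K_3$ and every component of $F$ has at most two edges.
\end{itemize}
In all other cases it is coNP-complete.
\end{thm}

Section~\ref{glueSec} contains a structural lemma about gluing copies of $H$ along a matching. We use it in Section~\ref{hardSec} to prove Theorem~\ref{mainThm}, passing through an intermediate problem in which some edges are required to be red. Section~\ref{polySec} supplies the algorithm for Theorem~\ref{dichotomyThm}, and Section~\ref{conclusion} describes what remains open.

\section{Gluing Along a Matching}
\label{glueSec}

\subsection{Sums and Tight Subgraphs}

When copies of a graph $H$ are glued together, unintended copies of $H$ may appear. This is a recurring obstacle for graphs that are not $3$-connected. See~\cite{Hassan24}, and also Gishboliner and Honest~\cite{GH}, who use Tutte's decomposition in their work on $H$-free edge deletion. We control these copies by choosing carefully where to glue.

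\begin{defn}
Let $S$ be a matching in a graph $L$. A \emph{summand} is a copy of $L$ in which the edges of $S$ are red and all other edges are blue. The \emph{$(L,S)$-sums} are the coloured graphs defined recursively as follows:
\begin{itemize}
\item a single vertex, a red $K_2$ and a summand are $(L,S)$-sums;
\item if $\Gamma_1$ and $\Gamma_2$ are $(L,S)$-sums and $\Gamma_1\cap\Gamma_2$ is empty, a single vertex, or a $K_2$ which is red in both, then $\Gamma_1\cup\Gamma_2$ is an $(L,S)$-sum.
\end{itemize}
\end{defn}

We regard a sum as given together with its construction, so each blue edge belongs to exactly one summand. Note that every red forest is a sum.

\begin{lem}
\label{glueLem}
Every graph $H$ containing a cycle has a non-empty matching $S$ and a block $B$ such that
\begin{enumerate}[(a)]
\item no block of $H$ has more vertices than $B$, and every block of $H$ containing a copy of $B$ is isomorphic to $B$;
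\item no $(H,S)$-sum contains a blue copy of $B$.
\end{enumerate}
\end{lem}

Let $L$ be the spanning subgraph of $H$ formed by the edges in blocks of maximum order. We use the $2$-density of $L$, a parameter familiar from the Ramsey theory of random graphs~\cite{RR}. Writing $v(X)$ and $e(X)$ for the numbers of vertices and edges of $X$, put
\[\alpha:=\max\left\{\frac{e(X)-1}{v(X)-2}: X\subseteq L,\ v(X)\geq3\right\},\qquad \varphi(X):=e(X)-1-\alpha(v(X)-2).\]
Since $L$ contains a cycle, $\alpha>1$. For any graphs $X$ and $Y$ we have
\begin{equation}
\label{modular}
\varphi(X\cup Y)=\varphi(X)+\varphi(Y)-\varphi(X\cap Y).
\end{equation}
Moreover $\varphi(K_1)=\alpha-1>0$ and $\varphi(K_2)=0$. Call a graph $X$ \emph{tight} if $v(X)\geq3$ and $\varphi(X)=0$.

\begin{lem}
\label{tightLem}
Let $S$ be any matching in $L$ and let $\Gamma$ be an $(L,S)$-sum. Then $\varphi(X)\leq0$ for all $X\subseteq\Gamma$ with $v(X)\geq2$. Every tight subgraph of $\Gamma$ is $2$-connected, and every blue tight subgraph lies in a summand.
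\end{lem}

\begin{proof}
A graph $X$ on at least three vertices which is not $2$-connected is the union of two graphs of smaller order, each on at least two vertices, that share exactly one vertex. If $\varphi\leq 0$ on both, then $\varphi(X)<0$ by~\eqref{modular}. Hence it suffices to prove the inequality for $2$-connected $X$, and the inequality implies that tight subgraphs are $2$-connected.

We use induction on the construction of $\Gamma$. The base cases follow from the definition of $\alpha$. Let $\Gamma=\Gamma_1\cup\Gamma_2$, and let $X$ be a $2$-connected subgraph contained in neither $\Gamma_1$ nor $\Gamma_2$. Then $\Gamma_1\cap\Gamma_2$ is a red edge $uv$ with $u,v\in V(X)$. The intersections of $X+uv$ with $\Gamma_1$ and $\Gamma_2$ meet in a $K_2$, so $\varphi(X+uv)\leq0$ by induction and~\eqref{modular}. Thus $\varphi(X)\leq0$, and $\varphi(X)\leq-1$ if $X$ is blue. It follows that a blue tight subgraph lies in $\Gamma_1$ or $\Gamma_2$, and hence in a summand.
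\end{proof}

\subsection{Cells and Proof of Lemma~\ref{glueLem}}

Let $k$ be the largest order of a tight subgraph of $L$. A \emph{cell} of a graph is a tight subgraph with $k$ vertices. Every cell has $\alpha(k-2)+1$ edges. If two cells of $L$ share at least two vertices, then their union is tight by~\eqref{modular}, so it has $k$ vertices and the two cells coincide. Together with Lemma~\ref{tightLem}, this gives the following.

\begin{obs}
\label{cellObs}
The cells of $L$ are $2$-connected, and any two of them share at most one vertex. Each blue cell of an $(L,S)$-sum lies in exactly one summand.
\end{obs}

A \emph{chain} of length $m$ from $x_0$ to $x_m$ is a sequence $x_0,C_1,x_1,\dots,C_m,x_m$ of distinct vertices and distinct cells with $x_{i-1},x_i\in V(C_i)$ for each $i$. A \emph{closed chain} is defined in the same way, except that $m\geq2$ and $x_m=x_0$.

\begin{proof}[Proof of Lemma~\ref{glueLem}]
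We first find a non-empty matching $S$ in $L$ and a $2$-connected graph $K\subseteq L$ such that no $(L,S)$-sum contains a blue $K$.

Suppose that $L$ has no closed chain. Then its cells can be ordered so that each meets the union of the earlier ones in at most one vertex. Choose from each cell an edge that avoids the earlier cells. These edges form a matching $S$. By Observation~\ref{cellObs}, no $(L,S)$-sum has a blue cell, so any cell can serve as $K$.

Suppose now that $L$ has a closed chain, and let $g$ be the least length of one. Then $g\geq3$. Call a closed chain of length $g$ a \emph{ring}. On the cells of $L$ that occur in rings, take the equivalence relation generated by occurring in a common ring, and call its classes \emph{clusters}. Each cluster has at least three cells, and the union of its cells is $2$-connected.

\begin{claim}
\label{hallClaim}
One can choose from each cluster an edge of one of its cells so that the chosen edges form a matching.
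\end{claim}

\begin{proof}
Let $X$ be the union of any $j\geq1$ cells of $L$. They are edge-disjoint, so $\varphi(X)\leq0$ gives
\[v(X)\geq j(k-2)+\frac{j-1}{\alpha}+2\geq j\left(k-2+\frac1\alpha\right).\]
By Hall's theorem, we can assign pairwise disjoint vertex sets to the clusters so that a cluster with $c$ cells receives a set $U$ of $\lfloor c(k-2+1/\alpha)\rfloor$ vertices from those cells. It is enough to show that $U$ contains both ends of an edge of one of them.

If $\alpha\leq2$, then $|U|>c(k-2)$ because $c\geq3$. So some cell of the cluster has at most one vertex outside $U$, and we are done since it is $2$-connected. If $\alpha>2$, then $|U|\geq c(k-2)$, so some cell of the cluster has at most two vertices outside $U$. These meet at most $2k-3<\alpha(k-2)+1$ of its edges.
\end{proof}

Let $S$ be a matching given by Claim~\ref{hallClaim}.

\begin{claim}
\label{ringClaim}
In every $(L,S)$-sum, a chain of blue cells between the ends of a red edge has length at least $g-1$, and every ring of blue cells lies in a single summand.
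\end{claim}

\begin{proof}
In a summand, each red edge lies in a cell which is not blue. Adding this cell to a chain of blue cells between the ends of the edge gives a closed chain, so the first assertion holds there. The other base cases are trivial.

Let $\Gamma=\Gamma_1\cup\Gamma_2$. Each blue cell lies in exactly one of $\Gamma_1,\Gamma_2$. Consider a chain of blue cells between the ends of a red edge of, say, $\Gamma_1$. If all its cells are in $\Gamma_1$, then induction applies. Otherwise, a maximal run of consecutive cells in $\Gamma_2$ joins two distinct vertices of $\Gamma_1\cap\Gamma_2$. These are the ends of a red edge, so the run has length at least $g-1$ by induction.

In the same way, a closed chain using blue cells from both sides has a run of length at least $g-1$ on each side. Since $2g-2>g$, it is not a ring. The second assertion follows by induction.
\end{proof}

Let $c$ be the largest number of cells in a cluster, and let $K$ be the union of the cells of such a cluster. A blue copy of $K$ in an $(L,S)$-sum contains the images of these $c$ cells, and the images of their rings are rings of blue cells. By Claim~\ref{ringClaim} and Observation~\ref{cellObs}, all $c$ images belong to one cluster of one summand. That cluster has at most $c$ cells and one of them contains a red edge, a contradiction. So $S$ and $K$ exist in this case too.

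We now return to $H$. As $K$ is $2$-connected, it lies in a block of maximum order. Among the blocks of maximum order that contain a copy of $K$, let $B$ have the most edges. Then (a) holds. Gluing two graphs along an edge merges only the two blocks containing that edge. Since $S\subseteq E(L)$, each block of a summand that has fewer vertices than $B$ therefore remains a block in any $(H,S)$-sum. A copy of $B$ uses no edge of these blocks, and deleting their edges leaves an $(L,S)$-sum. This has no blue $K$, which proves~(b).
\end{proof}

\section{Forest Arrowing is Hard}
\label{hardSec}

\subsection{Preliminaries}

Fix $F$ and $H$ as in Theorem~\ref{mainThm}, and put $f:=v(F)$ and $h:=v(H)$. Let $T$ be a component of $F$ with the most edges, and let $S$ and $B$ be given by Lemma~\ref{glueLem}.

A \emph{$B$-component} is a component of the union of those blocks of $H$ that are isomorphic to $B$. The $B$-components are vertex-disjoint induced subgraphs of $H$. Let $J$ be one with the most edges. Then $J$ is connected and has minimum degree at least two. If $J=K_3$, then Lemma~\ref{glueLem}(a) shows that the cycles of $H$ are pairwise disjoint triangles. Our hypothesis therefore gives
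\begin{equation}
\label{notP3K3}
(T,J)\neq(P_3,K_3).
\end{equation}

\begin{defn}
A \emph{marked graph} is a graph in which some edges are marked. It is \emph{admissible} if the marked edges form a forest and none of them lies on a cycle of length at most $h$. A \emph{fault} of a colouring of a marked graph is a blue marked edge, a red copy of $T$, or a blue copy of $J$.
\end{defn}

\begin{defn}
Fix a leaf of $T$ and let $p$ be its neighbour. To \emph{lock} a vertex $v$, add a new copy of $T$ with this leaf removed, mark all its edges, and identify $p$ with $v$.
\end{defn}

\begin{obs}
\label{lockObs}
If a colouring has no blue marked edge and no red $T$, then every unmarked edge at a locked vertex is blue.
\end{obs}

Theorem~\ref{mainThm} is an immediate consequence of the next two lemmas.

\begin{lem}
\label{liftLem}
For all constants $\Delta$ and $\delta>0$, there is a polynomial-time algorithm which, given an admissible marked graph $G$ of maximum degree at most $\Delta$, constructs a graph $G'$ of bounded maximum degree such that
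\begin{enumerate}[(a)]
\item if $G$ has a faultless colouring, then $G'$ has a good colouring;
\item if $G'$ has a good colouring, then $G$ has a colouring with fewer than $\delta v(G)$ faults.
\end{enumerate}
\end{lem}

\begin{lem}
\label{gapLem}
There are constants $\Delta$ and $\delta>0$ such that, among admissible marked graphs $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish those with a faultless colouring from those in which every colouring has at least $\delta v(G)$ faults.
\end{lem}

The usual way to force the colour of an edge, which goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}, is to attach a fixed graph to it. For a general pair $(F,H)$, such a graph may bring along pieces of $F$ and $H$ that combine with the rest of the construction. We instead take many copies of $G$ and join the copies of each marked edge by a large number of copies of $H$, attached along $S$. An $F$-free graph is sparse, so these copies of $H$ cannot all be destroyed unless most copies of the marked edge are red. If all marked edges are red, then Lemma~\ref{glueLem} allows us to colour every new edge blue. The marks are only enforced in most places, which is why we need a gap in Lemma~\ref{gapLem}.

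\subsection{Links and Proof of Lemma~\ref{liftLem}}

The following is a form of the random hypergraph construction of Erd\H{o}s and Hajnal~\cite{EH}. Our use of it resembles the proof of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{prop}
\label{randomProp}
Let $q$ be a positive integer and let $\varepsilon>0$. For all sufficiently large $M$ there are sets $E_1,\dots,E_q$ of $h$-tuples of distinct elements of $[M]=\{1,\dots,M\}$ such that
\begin{enumerate}[(a)]
\item in the incidence graph between $[M]$ and the disjoint union of the $E_j$, every cycle passes through more than $h^2$ tuples;
\item whenever $\Omega_1,\dots,\Omega_h\subseteq[M]$ have size at least $\varepsilon M$, each $E_j$ has more than $fhM$ tuples in $\Omega_1\times\dots\times\Omega_h$.
\end{enumerate}
\end{prop}

\begin{proof}
Put each tuple into each $E_j$ independently with probability $16fh\varepsilon^{-h}M^{1-h}$. For large $M$, a product as in (b) contains at least $(\varepsilon M)^h/2$ tuples of distinct elements, so the expected number chosen for $E_j$ is at least $8fhM$. By Chernoff's bound, fewer than $4fhM$ are chosen with probability at most $e^{-fhM}$. There are at most $q2^{hM}$ choices of $j$ and the product, so with probability tending to one this never happens.

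The tuples of a cycle through $m$ tuples cover at most $m(h-1)$ elements. Hence the expected number of cycles violating (a) is bounded independently of $M$, and with probability tending to one there are at most $M$ of them. Delete one tuple from each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{liftLem}]
Let $A$ be the (possibly empty) disjoint union of
\begin{itemize}
\item the components of $F$ not isomorphic to $T$, with all edges marked, and
\item the $B$-components not isomorphic to $J$, with all vertices locked.
\end{itemize}
By the maximality of $T$ and $J$, colouring exactly the marked edges of $A$ red is faultless. We build $G'$ in four steps. All constants depend only on $F$, $H$, $\Delta$ and $\delta$.

\begin{step}
Let $G^+$ be the disjoint union of $G$, a copy $A_\sigma$ of $A$ for each copy $\sigma$ of $J$ in $G$, and one further copy $A_0$ of $A$. Then $G^+$ is admissible. A \emph{site} is a marked edge of $G^+$ or a copy of $J$ in $G$.
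\end{step}

\begin{step}
For each site $\sigma$ we choose connected induced subgraphs $X_1,\dots,X_r$ of $H$ whose vertex sets partition $V(H)$, called \emph{anchors}, and an embedding of each anchor in $G^+$.
\begin{itemize}
\item If $\sigma$ is a marked edge, then each edge of $S$ is an anchor and is mapped onto $\sigma$.
\item If $\sigma$ is a copy of $J$, then each $B$-component is an anchor. It is mapped onto $\sigma$ if it is isomorphic to $J$, and onto its copy in $A_\sigma$ otherwise.
\end{itemize}
In both cases, each remaining vertex of $H$ is an anchor by itself and is mapped to any vertex of $\sigma$. The \emph{support} of $\sigma$ is the set of at most $h$ vertices in the images of the anchors.
\end{step}

\begin{step}
Let $G^*$ be obtained from $G^+$ by making each support a clique. Each vertex is in a bounded number of supports, so $G^*$ has bounded degree. For a suitable constant $q$, we can therefore greedily assign labels $j(\sigma)\in[q]$ so that distinct sites have different labels whenever their supports are at distance at most $h$ in $G^*$.

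Choose a constant $\kappa\geq1$ such that the total number of marked edges, copies of $T$ and copies of $J$ is at most $\kappa v(G)$ in $G$ and at most $\kappa$ in $A$. Put $\varepsilon:=\min\{\delta,1/2\}/\kappa$. Fix $M\geq(f+1)/\varepsilon$ and $E_1,\dots,E_q$ as in Proposition~\ref{randomProp}. These do not depend on $G$.
\end{step}

\begin{step}
Take $M$ disjoint copies of $G^+$, called \emph{layers}. For each site $\sigma$ and each $(\omega_1,\dots,\omega_h)\in E_{j(\sigma)}$, embed the anchor $X_i$ in layer $\omega_i$ for $1\leq i\leq r$, and add the edges between different anchors that complete a copy of $H$. This copy is a \emph{link} of $\sigma$, and the added edges are its \emph{crossing edges}. The resulting graph, without its marks, is $G'$.
\end{step}

The construction takes polynomial time, and $G'$ has bounded degree. By Proposition~\ref{randomProp}(a), two tuples share at most one element. It follows from the choice of labels that each crossing edge belongs to only one link.

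We begin with (b). Fix a good colouring of $G'$.

\begin{claim}
\label{sparseClaim}
Every site has an anchor whose image is entirely blue in fewer than $\varepsilon M$ layers.
\end{claim}

\begin{proof}
Suppose that this fails for $\sigma$. Let $\Omega_i$ be the set of layers in which the image of $X_i$ is entirely blue, with $\Omega_i=[M]$ for $i>r$. By Proposition~\ref{randomProp}(b), more than $fhM$ links of $\sigma$ have all their anchors blue. Each has a red crossing edge. This gives more than $fhM$ red edges on the at most $hM$ copies of vertices in the support of $\sigma$. Hence there is a red subgraph of minimum degree at least $f$. It contains every forest on $f$ vertices, a contradiction.
\end{proof}

An anchor with one vertex is entirely blue in every layer. So Claim~\ref{sparseClaim} shows that each marked edge of $G^+$ is blue in fewer than $\varepsilon M$ layers. In particular, all marked edges of $A_0$ are red in some layer. If a copy of $T$ in $G^+$ were red in at least $\varepsilon M\geq f+1$ layers, then these copies and $A_0$ would supply a red $F$. Thus each copy of $T$ is red in fewer than $\varepsilon M$ layers.

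Now let $\sigma$ be a copy of $J$ in $G$. In at least $M-\kappa\varepsilon M\geq M/2\geq\varepsilon M$ layers, $A_\sigma$ has no blue marked edge and no red $T$. In these layers its $B$-components are blue, by Observation~\ref{lockObs}. Claim~\ref{sparseClaim} therefore shows that $\sigma$ is blue in fewer than $\varepsilon M$ layers. In total, the $M$ copies of $G$ have fewer than $\kappa v(G)\varepsilon M\leq\delta v(G)M$ faults. One of them gives the colouring required in (b).

For (a), extend a faultless colouring of $G$ to one of $G^+$, use it on every layer, and colour all crossing edges blue. There is no red $T$, and so no red $F$.

\begin{claim}
\label{layerClaim}
Every blue copy of $B$ lies in a layer.
\end{claim}

\begin{proof}
Suppose that a blue copy $Q$ of $B$ has a crossing edge. Let $\mathcal L$ be the set of links with a crossing edge in $Q$, so $|\mathcal L|\leq h^2$. The vertices of $Q$ project to a connected set of at most $h$ vertices in $G^*$, and this set meets the support of the site of each link in $\mathcal L$. By the choice of labels, the links in $\mathcal L$ arise from distinct members of the disjoint union of the $E_j$. By Proposition~\ref{randomProp}(a), the bipartite graph $\mathcal I$ joining each link in $\mathcal L$ to the layers that it meets is a forest. Let $W$ be the union of the layers and the links in $\mathcal L$, so that $Q\subseteq W$.

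Suppose first that some $\Lambda\in\mathcal L$ is a link of a copy of $J$. Let $D$ be a block of $\Lambda$ containing a crossing edge of $Q$. Then $D$ is not isomorphic to $B$, and it shares no edge with an anchor. As $\mathcal I$ is a forest, deleting the crossing edges of $\Lambda$ from $W$ leaves the anchors of $\Lambda$ in different components. A path in $W-E(D)$ between two vertices of $D$ could thus be rerouted through the anchors to give a walk between them in $\Lambda-E(D)$. No such walk exists, since $D$ is a block of $\Lambda$. Hence $D$ is a block of $W$ and $Q\subseteq D$, contrary to Lemma~\ref{glueLem}(a).

So every member of $\mathcal L$ is a link of a marked edge, and is therefore a copy of $H$ in which exactly the edges of $S$ are red. Suppose that $Q$ has an edge $e$ inside a layer $Y$. Since $Q$ is $2$-connected, it has a cycle through $e$ and a crossing edge. Whenever this cycle leaves $Y$, it next returns through the same link, because $\mathcal I$ is a forest. The vertices at which it leaves and returns are then the two ends of a marked edge. Replace each such excursion by this marked edge, which is red and so differs from $e$. We obtain a cycle of length at most $h$ in $Y$ through a marked edge, contrary to admissibility.

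Thus $Q$ consists of crossing edges. The marked edges of each layer form a spanning red forest of that layer. Let $\Gamma$ be the union of these forests and the links in $\mathcal L$. Root each component of $\mathcal I$ at a layer, and add the forests and links in order of distance from the roots. Each meets the union of its predecessors in at most one anchor, that is, in nothing, a vertex or a red edge. Hence $\Gamma$ is an $(H,S)$-sum containing $Q$, contrary to Lemma~\ref{glueLem}(b).
\end{proof}

The graph $J$ is a connected union of copies of $B$, and the layers are disjoint. By Claim~\ref{layerClaim}, a blue copy of $J$ would lie in a layer and be a fault there. So there is no blue $J$, and hence no blue $H$.
\end{proof}

\subsection{Gadgets and Proof of Lemma~\ref{gapLem}}

The layout of this reduction follows Hassan's proof of Theorem~\ref{hassanThm}. In particular, our wires are versions of his signal extenders, with locks in place of the enforcers of~\cite{Schaefer,Hassan24}.

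For $U\subseteq V(J)$, let $J\langle U\rangle$ be a copy of $J$ in which every vertex outside $U$ is locked. In a faultless colouring, some edge of $J[U]$ is red. Below, we describe a colouring by listing its red unmarked edges; marked edges are always red.

\begin{defn}
A \emph{gadget} is a marked graph whose marked edges are bridges, together with a list of vertices called \emph{ports}. The same vertex may serve as several ports. The gadget \emph{accepts} a set $I$ of ports if it has a faultless colouring after a new marked pendant edge is attached at each port in $I$.
\begin{itemize}
\item A \emph{relay} has two ports and accepts exactly the proper subsets of them.
\item A \emph{clause gadget} has three ports and accepts exactly the proper subsets of them.
\item A \emph{splitter} has ports numbered $0,1,2$. It accepts $\{0\}$ and $\{1,2\}$, but neither $\{0,1\}$ nor $\{0,2\}$.
\end{itemize}
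\end{defn}

Every subset of an accepted set is accepted. To obtain a relay, delete two leaves from $T$, mark the remaining edges, and use the neighbours of the deleted leaves as ports.

\begin{lem}
\label{clauseLem}
There is a clause gadget.
\end{lem}

\begin{proof}
If $T$ has at least three leaves, delete three of them and proceed as for the relay.

Suppose that $T=P_t$ with $t\geq4$. Choose a path $bac$ in $J$ and take $J\langle\{a,b,c\}\rangle$. Attach a marked path with $\lfloor t/2\rfloor-2$ edges at $a$, and marked paths with $\lceil t/2\rceil-2$ edges at $b$ and $c$. The ports are the far ends of these paths. If all three ports have pendant edges, then any red edge within $\{a,b,c\}$ completes a red $P_t$. If the pendant edge on the path at $a$ or $b$ is absent, colour $ab$ red. If the one on the path at $c$ is absent, colour $ac$ red.

Suppose that $T=P_3$ and $J\neq C_4$. By~\eqref{notP3K3}, either $J$ has a vertex of degree at least three or it is a cycle of length at least five. In both cases it has an independent set $Y$ and distinct vertices $x_1,x_2,x_3\notin Y$, each with a neighbour in $Y$. Take $J\langle Y\cup\{x_1,x_2,x_3\}\rangle$ with ports $x_1,x_2,x_3$. Pendant edges at all three ports force $J$ to be blue. If the one at $x_i$ is absent, colour one edge from $x_i$ to $Y$ red.

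Finally, let $T=P_3$ and $J=C_4$. Take two $4$-cycles $uvxy$ and $uvx'y'$ sharing only the edge $uv$, with ports $u,y,y'$. There are no other $4$-cycles. Pendant edges at all three ports force both $vx$ and $vx'$ to be red, which is a fault. If the one at $u$ is absent, colour $uv$ red. If the one at $y$ is absent, colour $xy$ and $vx'$ red. The case of $y'$ is symmetric.
\end{proof}

\begin{lem}
\label{splitLem}
There is a splitter.
\end{lem}

\begin{proof}
Suppose that $T$ is not a star. Then it has distinct vertices $u,u'$ that are each adjacent to a leaf, say with $\deg(u)\geq\deg(u')$. Delete one leaf at each and mark the remaining edges. Let port $0$ be $u'$, and let ports $1$ and $2$ both be $u$. The sets $\{0,1\}$ and $\{0,2\}$ restore $T$, while $\{0\}$ gives a smaller tree. The set $\{1,2\}$ gives a tree with as many edges as $T$ but a larger sum of squared degrees, so it does not contain $T$.

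Now let $T=K_{1,s}$ with $s\geq2$. We give a vertex \emph{capacity} $m$ by attaching $s-1-m$ marked pendant edges, so that at most $m$ further edges at it can be red. There are three cases.

First, suppose that $J$ is not complete multipartite. Then it has an edge $xy$ and a third vertex $z$ adjacent to neither $x$ nor $y$. Let $w$ be a neighbour of $z$. Take $J\langle\{w,x,y,z\}\rangle$, give these four vertices capacity one, and let the ports be $w,x,y$ in this order. A pendant edge at $w$ forces $xy$ to be red. So $\{0\}$ is accepted, but $\{0,1\}$ and $\{0,2\}$ are not. For $\{1,2\}$, colour $zw$ red.

Second, suppose that $J=K_3$. Then $s\geq3$ by~\eqref{notP3K3}. Take triangles $uvx$ and $uvy$, give $v$ capacity two and $u,x,y$ capacity one, and let the ports be $u,x,y$. A pendant edge at $u$ forces $vx$ and $vy$ to be red, which deals with the sets containing port $0$. For $\{1,2\}$, colour $uv$ red.

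Third, suppose that $J$ is complete multipartite with at least four vertices. Let $v$ have minimum degree in $J$ and let $u$ be a neighbour of $v$. Then $J-u-v$ has an edge, for otherwise its vertices would have degree two in $J$ while $v$ had degree at least three. Take two copies $J_1,J_2$ of $J$ and identify their copies of $u$ and of $v$. Choose a neighbour $x\neq u$ of $v$ in $J_1$ and an edge $yz$ of $J_2-u-v$. Give $u,v,x,y,z$ capacity one, lock the other vertices of $J_1\cup J_2$, and let the ports be $u,y,z$.

A pendant edge at $u$ forces $vx$ to be red in $J_1$, and this forces $yz$ to be red in $J_2$. So $\{0,1\}$ and $\{0,2\}$ are not accepted. For $\{0\}$ colour $vx$ and $yz$ red, and for $\{1,2\}$ colour $uv$ red. Neither colouring has a red $T$. Suppose that one has a blue copy $Q$ of $J$. Each $J_i$ has a red edge, so $Q$ meets both $J_1-u-v$ and $J_2-u-v$. Then $Q-u-v$ is a disconnected complete multipartite graph, so it has no edges. Each of its vertices therefore has exactly the neighbours $u$ and $v$ in $Q$. Hence $J$ has minimum degree two, and the only neighbours of $v$ in $J_1$ are $u$ and $x$. It follows that $ux,vx\in E(Q)$. Since $vx$ is blue, $uv$ is red, and so $Q$ is bipartite. But $uvx$ is a triangle of $J_1$, a contradiction.
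\end{proof}

\begin{defn}[Wire]
Let $B_0$ be an end block of $J$. Let $b$ be the cut vertex of $J$ in $B_0$, or any vertex if $J=B_0$, and let $a,c$ be two neighbours of $b$ in $B_0$. A \emph{wire} is a copy of $J\langle\{a,b,c\}\rangle$, and its \emph{ends} are $a$ and $c$. To \emph{direct} it towards $a$ is to make $ab$ its only red unmarked edge, and likewise for $c$.
\end{defn}

\begin{obs}
\label{wireObs}
A faultless colouring of a wire has a red edge at one or both of its ends. A directed wire has no fault, and neither of its ends lies in a blue copy of $B$ within the wire.
\end{obs}

We reduce from the following consequence of the PCP theorem. A \emph{3CNF-5 formula} is a formula in conjunctive normal form in which each clause consists of three literals on distinct variables and each variable occurs in exactly five clauses.

\begin{thm}[Feige~\cite{Feige}]
\label{feigeThm}
For some $\eta>0$, it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment leaves at least an $\eta$-fraction of the clauses unsatisfied.
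\end{thm}

\begin{proof}[Proof of Lemma~\ref{gapLem}]
To \emph{connect} two ports, we join them by an alternating sequence of $h+1$ new wires and $h$ new relays, identifying the ends of the wires with the successive ports. We call this sequence a \emph{connection}.

Given a 3CNF-5 formula with $m$ clauses, take a clause gadget for each clause, with one port assigned to each of its literals. For each literal $\lambda$, take five splitters $Z_1^\lambda,\dots,Z_5^\lambda$. Form $G$ by connecting
\begin{itemize}
\item port $0$ of $Z_1^x$ to port $0$ of $Z_1^{\neg x}$, for each variable $x$;
\item port $1$ of $Z_i^\lambda$ to port $0$ of $Z_{i+1}^\lambda$, for $1\leq i\leq4$;
\item port $2$ of $Z_i^\lambda$ to the clause port for the $i$th occurrence of $\lambda$, if there is one.
\end{itemize}
Then $G$ has bounded degree and $O(m)$ vertices. A cycle that lies in no single gadget or wire must traverse a whole connection, so it has more than $h$ unmarked edges. Thus $G$ is admissible. Also, any two edges of $B$ lie on a common cycle of length at most $h$, so each copy of $B$ lies in one gadget or wire.

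In a colouring of $G$, call a port \emph{loaded} if its wire has a red edge at that port. No two wires join the same two gadgets. So, if we choose one such edge for each loaded port of a gadget, then their other ends are distinct and lie outside the gadget. It follows that, if the union of a gadget and its wires contains no fault, then the gadget accepts its set of loaded ports. Applying this to the relays and using Observation~\ref{wireObs}, we see that a connection without a fault loads at least one of the two ports that it connects.

Suppose that the formula has a satisfying assignment. For each false literal, select port $0$ of each of its splitters, and all of its clause ports. For each true literal, select those ports $1$ and $2$ of its splitters that are in use. Each connection has exactly one selected end, and we direct all its wires towards that end. Every gadget now accepts its set of loaded ports, and we colour it accordingly. Each red component lies in a lock of a wire or in a gadget with its pendant edges, so there is no red $T$. The gadgets are disjoint, and the blue copies of $B$ in a wire avoid its ends. A blue $J$ would therefore lie in one gadget or wire, which is impossible. So the colouring is faultless.

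Conversely, take any colouring of $G$. Declare a variable $x$ false if port $0$ of $Z_1^x$ is loaded, and true otherwise. For a clause $C$, let $G_C$ consist of its clause gadget, the splitters of both literals of each of its variables, and all connections at those splitters. Suppose that $G_C$ contains no fault and that $\lambda$ is a false literal of $C$. Then port $0$ of $Z_1^\lambda$ is loaded. By induction on $i$, port $0$ of each $Z_i^\lambda$ is loaded and its other ports are not. Hence the port of $\lambda$ in the gadget of $C$ is loaded. That gadget does not accept all three ports, so $C$ has a true literal.

Each edge, and hence each fault, lies in at most five of the graphs $G_C$. If every assignment leaves at least $\eta m$ clauses unsatisfied, then every colouring has at least $\eta m/5$ faults. Since $v(G)=O(m)$, the lemma follows from Theorem~\ref{feigeThm}.
\end{proof}

\section{The Polynomial Cases}
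\label{polySec}

The algorithm below extends the weighted matching argument given for $(P_3,K_3)$ in~\cite{Hassan24}.

\begin{proof}[Proof of Theorem~\ref{dichotomyThm}]
The hard cases are covered by Theorem~\ref{mainThm}, and the case in which $F$ is a matching is due to Burr~\cite{Burr}. So let $H=K_3$, suppose that each component of $F$ is $K_2$ or $P_3$, and put $f:=v(F)$. We must decide whether a graph $G$ has an $F$-free subgraph containing an edge of every triangle.

For $X\subseteq V(G)$, a set $Y$ of edges of $G-X$, and a matching $N$ in $G-X-V(Y)$, let $R(X,Y,N)$ consist of $Y$, $N$ and all edges meeting $X$. Given $X$ and $Y$, we can find in polynomial time a matching $N$ for which this graph contains an edge of every triangle, if one exists. Indeed, let $\mathcal T$ be the set of triangles with no edge in $R(X,Y,\emptyset)$, and weight each edge of $G-X-V(Y)$ by the number of members of $\mathcal T$ containing it. A matching has at most one edge in each triangle, so it is suitable exactly when its weight is $|\mathcal T|$, the largest conceivable value. Edmonds' algorithm~\cite{Edmonds} finds a matching of maximum weight.

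For all $X,Y$ with $|X|<f$ and $|Y|\leq28f^3$, we test $R(X,Y,\emptyset)$ and, if a suitable $N$ was found, $R(X,Y,N)$. We claim that, if $G$ has a good colouring, then one of these is the red graph of a good colouring.

Let $R_0$ be the red graph of a good colouring. It does not contain $f$ disjoint copies of $P_3$. Hence the set $X$ of its vertices of degree at least $3f$ satisfies $|X|<f$. A maximal family of disjoint copies of $P_3$ in $R_0-X$ covers a set $Z$ of fewer than $3f$ vertices. Let $Y$ be the set of edges in components of $R_0-X$ with at least two edges. Each edge of $Y$ meets $Z$ or a neighbour of $Z$ in $R_0-X$, so $|Y|\leq27f^3$. The remaining edges of $R_0-X$ form a matching $N_0$ avoiding $V(Y)$. If $|N_0|<f$, move these edges into $Y$ and let $N=\emptyset$. Otherwise $N_0$ is suitable, and we let $N$ be the suitable matching found by the algorithm.

In both cases $R(X,Y,N)$ contains an edge of every triangle. Suppose that it contains a copy of $F$. Each component of this copy that avoids $X$ lies in $Y$ or is an edge of $N$. Keep those of the first kind, and replace those of the second kind by distinct edges of $N_0$. Then replace each component that meets $X$ by a star of the same size in $R_0$, centred at one of its vertices in $X$. These centres have degree at least $3f$, so the leaves can be chosen greedily outside $X$ and the vertices already used. This gives a copy of $F$ in $R_0$, a contradiction.
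\end{proof}

\section{Concluding Remarks}
\label{conclusion}

Our proof uses both the sparsity of $F$-free graphs and the existence of a cycle in $H$, so it does not address pairs of two forests or of two graphs with cycles. Among the pairs of a forest and a graph with a cycle, it leaves one family unclassified: the largest component of $F$ is $P_3$, the cycles of $H$ are pairwise disjoint triangles, and $H\neq K_3$. These are the pairs for which~\eqref{notP3K3} fails. Our gadgets ignore the bridges of $H$, and it seems that these have to play a part here.

\begin{ques}
Let $H$ be a connected graph whose cycles are pairwise disjoint triangles. When is \Arr{P_3,H} solvable in polynomial time?
\end{ques}

The degree bound in Theorem~\ref{mainThm} passes through Proposition~\ref{randomProp} and the constant in Theorem~\ref{feigeThm}, and it is presumably far from optimal. It would be interesting to find the least maximum degree at which the problem becomes hard, even for a tree against a triangle.

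\end{document}
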